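\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Iirr}{I_{\mathrm{irr}}}
\newcommand{\Ireg}{I_{\mathrm{reg}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[The irregular additive Deligne--Simpson problem]
{The irregular additive Deligne--Simpson problem and quiver
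representations of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiroe determined when an irreducible system of linear differential
equations on the Riemann sphere exists with prescribed unramified normal
forms at any number of poles. We give a short proof of his theorem. The
new step holds for every quiver: a block matrix made of arrows has maximal
rank at a general irreducible point of a fibre of the moment map. Given
this, the theorem follows by linear algebra from Crawley-Boevey's
criterion for irreducible representations. No middle convolution,
reflection or classification of roots is needed.
\end{abstract}
\maketitle

\section*{Introduction}
Given conjugacy classes of $n\times n$ matrices, can one choose a matrix in
each so that the sum is zero and there is no common invariant subspace
other than $0$ and $\C^n$? This is the additive Deligne--Simpson problem.
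The matrices are the residues of an irreducible Fuchsian system. Kostov
solved the problem for generic eigenvalues (see \cite{Kos}), and
Crawley-Boevey \cite{C2} solved it in general. This paper concerns the
version with irregular singular points.

We begin with the local data. An unramified \emph{Hukuhara--Turrittin--Levelt
(HTL) normal form} is a matrix
\[
 B=\diag\bigl(q_1(z^{-1})I_{n_1}+R_1z^{-1},\ldots,
 q_m(z^{-1})I_{n_m}+R_mz^{-1}\bigr),
\]
where $q_1,\ldots,q_m\in s^2\C[s]$ are distinct and $R_j\in M(n_j,\C)$. Its
\emph{truncated orbit} $\cO_B$ is the set of polar parts of the matrices
$gBg^{-1}$ with $g\in\mathrm{GL}(n,\C[\![z]\!])$.

\begin{df}[generalized additive Deligne--Simpson problem]
Fix distinct points $c_1,\ldots,c_N\in\C$ and HTL normal forms
$B_0,\ldots,B_N$ of size $n\ge1$, where $B_i$ has a pole of order at most
$k_i$. A \emph{solution} is a system
\[
 \frac{dw}{dz}=\Bigl(\sum_{i=1}^{N}\sum_{l=1}^{k_i}\frac{A_{i,l}}{(z-c_i)^l}
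 +\sum_{l=2}^{k_0}A_{0,l}z^{l-2}\Bigr)w
\]
with the following properties, where $A_{0,1}:=-\sum_{i\ge1}A_{i,1}$. Each
$A_i:=\sum_lA_{i,l}z^{-l}$ lies in $\cO_{B_i}$, and the system is
\emph{irreducible}: no subspace other than $0$ and $\C^n$ is invariant
under all the $A_{i,l}$.
\end{df}

The answer is expressed by a quiver, introduced in \cite{H}. Denote the
data of $B_i$ by $q_{[i,j]}$, $n_{[i,j]}$, $R_{[i,j]}$ for $1\le j\le m_i$.
Choose numbers $\xi^{[i,j]}_k$, $1\le k\le e_{[i,j]}$, with
$\prod_k(R_{[i,j]}-\xi^{[i,j]}_k)=0$. Put
\[
 I^*:=\{i\ge1\mid m_i>1\},\qquad \Iirr:=I^*\cup\{0\},\qquad
 \Ireg:=\{i\ge1\mid m_i=1\}.
\]
The quiver $\sQ$ has vertices $[i,j]$ for $i\in\Iirr$, $1\le j\le m_i$, and
\emph{leg vertices} $[i,j,k]$ for $0\le i\le N$, $1\le j\le m_i$,
$1\le k<e_{[i,j]}$. Whenever the vertices named exist, it has
\begin{itemize}
\item one arrow $[0,j]\to[i,j']$ for $i\in I^*$ and all $j,j'$;
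\item $\deg(q_{[i,j]}-q_{[i,j']})-2$ arrows $[i,j]\to[i,j']$ for
 $i\in\Iirr$ and $j<j'$;
\item one arrow $[i,j,1]\to[i,j]$ for $i\in\Iirr$;
\item one arrow $[i,1,1]\to[0,j]$ for $i\in\Ireg$ and all $j$;
\item one arrow $[i,j,k]\to[i,j,k-1]$ for $k\ge2$.
\end{itemize}
Write $\sQ_0$ and $\sQ_1$ for the sets of vertices and arrows. Define
$\alpha\in\Z^{\sQ_0}$ and $\lambda\in\C^{\sQ_0}$ by
\begin{align*}
 \alpha_{[i,j]}&:=n_{[i,j]},&
 \alpha_{[i,j,k]}&:=\rank\prod_{l=1}^k(R_{[i,j]}-\xi^{[i,j]}_l),\\
 \lambda_{[i,j]}&:=-\xi^{[i,j]}_1\quad(i\in I^*),&
 \lambda_{[i,j,k]}&:=\xi^{[i,j]}_k-\xi^{[i,j]}_{k+1},\\
 \lambda_{[0,j]}&:=-\xi^{[0,j]}_1-\sum_{i\in\Ireg}\xi^{[i,1]}_1.
\end{align*}
For $\beta\in\Z^{\sQ_0}$ let $\lambda\cdot\beta:=\sum_v\lambda_v\beta_v$ and
\[
 p(\beta):=1-\sum_{v\in\sQ_0}\beta_v^2
 +\sum_{\rho\in\sQ_1}\beta_{s(\rho)}\beta_{t(\rho)},
\]
where $s(\rho)$ and $t(\rho)$ are the source and the target of $\rho$. The
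vector $\alpha$ belongs to the lattice
\[
 \cL:=\Bigl\{\beta\in\Z^{\sQ_0}\Bigm|
 \sum_j\beta_{[i,j]}=\sum_j\beta_{[0,j]}\text{ for all }i\in I^*\Bigr\}.
\]

\begin{thm}[Hiroe \cite{H}; see Section \ref{proofofmain}]\label{main}
The problem for $B_0,\ldots,B_N$ has a solution if and only if
\begin{enumerate}
\item $\alpha$ is a positive root of $\sQ$ and $\lambda\cdot\alpha=0$;
\item $p(\alpha)>p(\beta_1)+\cdots+p(\beta_r)$ whenever
 $\alpha=\beta_1+\cdots+\beta_r$, $r\ge2$, and each $\beta_l$ is a positive
 root with $\beta_l\in\cL$ and $\lambda\cdot\beta_l=0$.
\end{enumerate}
\end{thm}

The case $I^*=\emptyset$ was known earlier, through the work of
Crawley-Boevey \cite{C2}, Boalch \cite{B} and Hiroe--Yamakawa \cite{HY}.
There the solutions correspond to the irreducible representations in a
fibre of the moment map of $\sQ$, and Crawley-Boevey's criterion \cite{C1}
decides whether these exist. In general, after a shift of $\lambda$, the
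solutions correspond only to those irreducible representations for which
the $n\times n$ block matrix $X_i$ formed by the arrows $[0,j]\to[i,j']$ is
invertible for each $i\in I^*$. This is how \cite{H} proves necessity.

For sufficiency one must exclude the possibility that some $\det X_i$
vanishes on the whole fibre. In \cite[\S\S5--7]{H} this is done by
rebuilding Crawley-Boevey's reduction theory inside $\cL$. That argument
uses irregular middle convolution \cite{Y}, a Kac--Moody lattice covering
$\cL$, generic decompositions and Kac's theorem in the wild case, and the
classification of \cite{HO} in the tame case. We replace all of it by the
following statement, whose proof takes less than a page.

\begin{thm}[see Theorem \ref{maxrank}]
In any quiver, take disjoint sets of vertices $S,S'$ and one arrow from each
vertex of $S$ to each vertex of $S'$. Among the irreducible representations
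in a fibre of the moment map, those for which the resulting block matrix
has maximal rank are dense.
\end{thm}

The reason is that a persistent drop in rank yields a Lagrange multiplier
$\theta$. It commutes with every arrow, except that its commutator with one
block matrix has rank one. The kernel or the image of $\theta$ is then a
subrepresentation.

The one substantial result that we quote is Crawley-Boevey's criterion,
Theorem \ref{CB} below. It is also an input to \cite{H}, and it says nothing
about the determinants $\det X_i$. Everything else is proved here,
including the passage from differential equations to quivers.

Several of the ideas come from earlier work. The shift of $\lambda$ and the
global dictionary of Section \ref{global} are Hiroe's \cite{H}. The
treatment of conjugacy classes is from \cite{C2}. The quiver description of
truncated orbits is due to Boalch \cite{B} for poles of order at most three
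and to Hiroe--Yamakawa \cite{HY} in general. We keep their idea of a
triangular decomposition, but use only two blocks at a time, so that a
single matrix identity suffices. The lemma on rank one commutators goes
back to \cite{L,G,CLR}. It is used in \cite[Lemma 9.7]{C1} and \cite{CH} to
rule out irreducible representations of certain dimensions. Maximal rank
theorems for indecomposable representations were proved by Wiedemann
\cite{W}, for arrows with a common source or target, and by Crawley-Boevey
\cite{C3}, for individual arrows. We have not found Theorem \ref{maxrank} in
the literature.

\section{The additive Deligne--Simpson problem}
The points $c_i$ play no role in the problem. A solution is simply an
irreducible tuple
\begin{equation}\label{tuple}
 \mathbf{A}=(A_0,\ldots,A_N)\in\prod_{i=0}^N\cO_{B_i}
 \quad\text{with}\quad\sum_{i=0}^N\Res A_i=0,
\end{equation}
where $\Res$ is the coefficient of $z^{-1}$. We say that a subspace is
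\emph{invariant} under a matrix of Laurent polynomials if it is invariant
under every coefficient.

\begin{df}
The parameter $\lambda$ is \emph{separating} if every $\beta\in\Z^{\sQ_0}$
with $0\le\beta\le\alpha$ (componentwise) and $\lambda\cdot\beta=0$ lies in
$\cL$.
\end{df}

\begin{lem}[cf. {\cite[\S5.4]{H}}]\label{shift}
It suffices to prove Theorem \ref{main} for separating $\lambda$.
\end{lem}
\begin{proof}
Take $t\in\C^{I^*}$. Add the scalar $-t_iz^{-1}$ to $B_i$ for $i\in I^*$, add
$(\sum_it_i)z^{-1}$ to $B_0$, and shift the numbers $\xi^{[i,j]}_k$
accordingly. Adding the same scalars to the $A_i$ gives a bijection between
the old and the new solutions. The data $\sQ,\alpha,\cL$ do not change, and
the new parameter $\lambda^t$ satisfies
\[
 \lambda^t\cdot\beta=\lambda\cdot\beta+\sum_{i\in I^*}t_i
 \Bigl(\sum_j\beta_{[i,j]}-\sum_j\beta_{[0,j]}\Bigr).
\]
For $\beta\in\cL$ this is independent of $t$, so conditions (1) and (2) do
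not change. For $\beta\notin\cL$ it is a nonconstant affine function of $t$.
Hence $\lambda^t$ is separating for $t$ outside finitely many hyperplanes.
\end{proof}

\section{A review of representations of quivers}
\subsection{The moment map and Crawley-Boevey's theorem}
In this subsection $\sQ$ is any finite quiver, and $\alpha\in\Z_{\ge0}^{\sQ_0}$
and $\lambda\in\C^{\sQ_0}$ are arbitrary. The double $\overline{\sQ}$ has an
additional reversed arrow $\rho^*$ for each $\rho\in\sQ_1$. Let
$V=\bigoplus_vV_v$ with $\dim V_v=\alpha_v$. A point
$x\in\Rep(\overline{\sQ},\alpha)$ assigns a linear map
$x_\rho\colon V_{s(\rho)}\to V_{t(\rho)}$ to each arrow of $\overline{\sQ}$.
We extend these maps by zero to endomorphisms of $V$.

A \emph{subrepresentation} is a graded subspace $W=\bigoplus_vW_v$ invariant
under all of them. We call $x$ \emph{irreducible} if $V\ne0$ and the only
subrepresentations are $0$ and $V$. This is a Zariski open condition. The
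\emph{moment map} is
\[
 \mu(x):=\sum_{\rho\in\sQ_1}[x_\rho,x_{\rho^*}]\in
 \mathfrak{g}:=\bigoplus_{v\in\sQ_0}\End(V_v).
\]
We regard $\lambda$ as the element of $\mathfrak{g}$ acting on $V_v$ by
$\lambda_v$. Commutators have trace zero, so
\begin{equation}\label{trace}
 \lambda\cdot(\dim W_v)_v=0
 \quad\text{for every subrepresentation $W$ of $x\in\mu^{-1}(\lambda)$.}
\end{equation}
Roots of $\sQ$ are meant in the sense of Kac \cite{Kac}. They enter our
argument only through the next theorem.

\begin{thm}[Crawley-Boevey {\cite[Theorem 1.2]{C1}}]\label{CB}
The fibre $\mu^{-1}(\lambda)$ contains an irreducible representation if and
only if $\alpha$ is a positive root, $\lambda\cdot\alpha=0$, and
$p(\alpha)>\sum_lp(\beta_l)$ for every decomposition
$\alpha=\beta_1+\cdots+\beta_r$, $r\ge2$, into positive roots with
$\lambda\cdot\beta_l=0$. In that case $\mu^{-1}(\lambda)$ is an irreducible
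variety.
\end{thm}

\subsection{Conjugacy classes}
Let $R$ be a square matrix with $\prod_{k=1}^e(R-\xi_k)=0$. Let
$U_0,\ldots,U_e$ be vector spaces with
$\dim U_k=\rank\prod_{l\le k}(R-\xi_l)$, so that $R$ acts on $U_0$ and
$U_e=0$. A \emph{chain} is a collection of maps $a_k\colon U_k\to U_{k-1}$
and $b_k\colon U_{k-1}\to U_k$, $1\le k\le e$, such that
\[
 a_{k+1}b_{k+1}-b_ka_k=\xi_k-\xi_{k+1}\qquad(1\le k<e).
\]
It is \emph{regular} if every $a_k$ is injective and every $b_k$ is
surjective. Its \emph{operator} is $T:=a_1b_1+\xi_1\in\End(U_0)$. Put
$\mathbf{a}_k:=a_1\cdots a_k$ and $\mathbf{b}_k:=b_k\cdots b_1$, with
$\mathbf{a}_0=\mathbf{b}_0=1$.

\begin{lem}[cf. \cite{C2}]\label{chain}
\leavevmode
\begin{enumerate}
\item In any chain, the family $(\Ker\mathbf{a}_k)_k$ is preserved by all
 the maps $a_k,b_k$. So is the family $(\mathbf{b}_kW)_k$ for any
 $T$-invariant subspace $W\subset U_0$.
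\item The operators of regular chains are exactly the conjugates of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Induction on $k$ gives
\[
 a_k\mathbf{b}_k=\mathbf{b}_{k-1}(T-\xi_k),\qquad
 \mathbf{a}_kb_k=(T-\xi_k)\mathbf{a}_{k-1}.
\]
These identities prove (1). They also give
$\mathbf{a}_k\mathbf{b}_k=\prod_{l\le k}(T-\xi_l)$. For a regular chain this
product therefore has rank $\dim U_k$, and it vanishes for $k=e$. These
ranks determine the Jordan form of $T$, because the drop in rank at step $k$
counts the Jordan blocks with eigenvalue $\xi_k$ and size at least
$\#\{l\le k\mid\xi_l=\xi_k\}$. Hence $T$ is conjugate to $R$.

Conversely, if $T$ is conjugate to $R$, identify $U_k$ with
$\Ima\prod_{l\le k}(T-\xi_l)$. Let $a_k$ be the inclusion and let $b_k$ be
the restriction of $T-\xi_k$. This is a regular chain with operator $T$.
\end{proof}

\section{Differential equations and representations of quivers}
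\subsection{Truncated orbits}
Let $V=V_1\oplus\cdots\oplus V_m$, let $q_1,\ldots,q_m\in s^2\C[s]$ be
distinct, and let $\Theta$ act on $V_j$ by the scalar $q_j(z^{-1})$. Let
$\Gamma$ be a quiver on $\{1,\ldots,m\}$ with $\deg(q_j-q_{j'})-2$ arrows
between any two distinct vertices $j,j'$, oriented in any way. For a polar
part $B$, denote by $\cO^o_B$ the set of polar parts of $gBg^{-1}$ with
$g\in1+z\End(V)[\![z]\!]$. For $C\in\End(V)$, denote by $C_{jj}$ its
component in $\End(V_j)$.

\begin{prop}[cf. \cite{B,HY}]\label{local}
There is a polynomial map $F$ from the space of representations of
$\overline{\Gamma}$ on $V$ to $z^{-2}\End(V)[z^{-1}]$ with the following
properties.
\begin{enumerate}
\item For every $B=\Theta+\diag(R_1,\ldots,R_m)z^{-1}$,
\[
 \cO^o_B=\bigl\{F(y)+Cz^{-1}\bigm|
 C_{jj}=R_j+\mu(y)_j\text{ for all }j\bigr\},
\]
 where $y$ runs over the representations and $C$ over $\End(V)$.
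\item A subspace of $V$ is invariant under $F(y)$ if and only if it is a
 subrepresentation of $y$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $m$. For $m=1$ we have $\cO^o_B=\{B\}$, and $F=\Theta$
works.

Let $m>1$. Subtracting a scalar from $\Theta$ only translates the orbits, so
we may assume $q_1=0$. Put $k:=\max_j\deg q_j\ge2$, and divide the vertices
into the nonempty sets $J':=\{j\mid\deg q_j<k\}$ and
$J'':=\{j\mid\deg q_j=k\}$. Write $V=V'\oplus V''$ and $B=\diag(B',B'')$
accordingly. Every element of $\cO^o_{B'}$ has a pole of order less than
$k$. All elements of $\cO^o_{B''}$ have the same leading term
$\Lambda z^{-k}$, and $\Lambda$ is invertible.

Each vertex of $J'$ is joined to each vertex of $J''$ by $k-2$ arrows. We
may assume that these point from $J'$ to $J''$. Indeed, reversing an arrow
$\rho$ and replacing $(y_\rho,y_{\rho^*})$ by $(y_{\rho^*},-y_\rho)$ changes
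neither $\mu$ nor the subrepresentations.

\smallskip\noindent\emph{Step 1: the orbit.}
By Gaussian elimination, the elements of $1+z\End(V)[\![z]\!]$ are the
products
\[
 \begin{pmatrix}1&0\\Q&1\end{pmatrix}
 \begin{pmatrix}1&E\\0&1\end{pmatrix}
 \begin{pmatrix}g'&0\\0&g''\end{pmatrix}
\]
in which $Q$, $E$, $g'-1$, $g''-1$ vanish at $z=0$. The last factor takes $B$
to $\diag(A',A'')$, with $A'\in\cO^o_{B'}$ and $A''\in\cO^o_{B''}$ arbitrary.
The middle factor then creates the upper right block $P=EA''-A'E$. The map
$E\mapsto P$ sends $E_lz^l$ to $E_l\Lambda z^{l-k}$ plus higher powers of $z$.
So $P$ is an arbitrary series with a pole of order less than $k$. Thus
$\cO^o_B$ consists of the polar parts of
\begin{equation}\label{block}
 \begin{pmatrix}1&0\\Q&1\end{pmatrix}
 \begin{pmatrix}A'&P\\0&A''\end{pmatrix}
 \begin{pmatrix}1&0\\-Q&1\end{pmatrix}
 =\begin{pmatrix}A'-PQ&P\\QA'-A''Q-QPQ&A''+QP\end{pmatrix},
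\end{equation}
where $P=\sum_{l=0}^{k-2}P_lz^{-l-1}$ and $Q=\sum_{l=1}^{k-1}Q_lz^l$ have
arbitrary coefficients.

\smallskip\noindent\emph{Step 2: the map $F$ and property (1).}
By induction, $A'=F'(y')+C'z^{-1}$ and $A''=F''(y'')+C''z^{-1}$, subject only
to the conditions in (1) for $J'$ and $J''$. For $1\le l\le k-2$, place the
blocks of $Q_l$ on the $l$th arrows from $J'$ to $J''$, and the blocks of
$P_l$ on their reverses. Together with $y'$ and $y''$ this is an arbitrary
representation $y$ of $\overline{\Gamma}$.

The remaining data $C',C'',P_0,Q_{k-1}$ affect the polar part of
\eqref{block} only through its residue. So the terms involving
$z^{-2},z^{-3},\ldots$ depend only on $y$, and we call their sum $F(y)$. The
residue is
\[
 C=\begin{pmatrix}
 C'-\sum_{l=1}^{k-2}P_lQ_l&P_0\\
 K(y)-\Lambda Q_{k-1}&C''+\sum_{l=1}^{k-2}Q_lP_l
 \end{pmatrix},
\]
where $K(y)$ depends only on $y$. The two off-diagonal blocks are arbitrary,
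since $P_0$ and $Q_{k-1}$ are. The $(j,j)$ components of the two sums, with
their signs, are the contributions of the new arrows to $\mu(y)_j$. Hence
the only conditions on $C$ are $C_{jj}=R_j+\mu(y)_j$. This proves (1).

\smallskip\noindent\emph{Step 3: property (2).}
By construction, a subrepresentation of $y$ is invariant under $F(y)$.
Conversely, let $W$ be invariant under $F(y)$. The coefficient of $z^{-k}$
in $F(y)$ is $\diag(0,\Lambda)$. Hence $W=W'\oplus W''$ with $W'\subset V'$,
$W''\subset V''$ and $\Lambda W''=W''$. So $W$ is invariant under each of the
four blocks $F_{11},F_{12},F_{21},F_{22}$ of $F(y)$. Modulo $z^{-1}$ and
higher powers of $z$, \eqref{block} gives
\begin{gather*}
 P\equiv F_{12},\qquad F'(y')\equiv F_{11}+PQ,\qquad
 F''(y'')\equiv F_{22}-QP,\\
 F_{22}Q\equiv QF_{11}+QF_{12}Q-F_{21}.
\end{gather*}
The first congruence shows that $P_lW''\subset W'$ for $1\le l\le k-2$.

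Now compare the coefficients of $z^{l-k}$ in the last congruence, for
$1\le l\le k-2$. The blocks $F_{11}$ and $F_{12}$ have poles of order less
than $k$. So we obtain $\Lambda Q_l$ as a noncommutative polynomial in
$Q_1,\ldots,Q_{l-1}$ and the coefficients of the four blocks. By induction
on $l$, we get $Q_lW'\subset W''$.

The other two congruences then show that $W'$ is invariant under $F'(y')$
and $W''$ under $F''(y'')$. By induction on $m$, they are
subrepresentations of $y'$ and $y''$. In particular $W$ is graded, so it is
invariant under each block of $P_l$ and $Q_l$ for $1\le l\le k-2$. Thus $W$
is a subrepresentation of $y$.
\end{proof}

\subsection{The quiver of a differential equation}\label{global}
We return to the data $\sQ,\alpha,\lambda$ of the Introduction. For
$i\in\Iirr$ put $V_i:=\bigoplus_jV_{[i,j]}=\C^n$. Let $\Gamma_i$ be the full
subquiver on the vertices $[i,1],\ldots,[i,m_i]$, and let $F_i$ be the map
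that Proposition \ref{local} attaches to $B_i$. For $i\in\Ireg$ the symbol
$[i,1]$ is not a vertex, and we set $V_{[i,1]}:=V_0$.

Collecting arrows into block matrices, we can describe a point
$x\in\Rep(\overline{\sQ},\alpha)$ by the following data:
\begin{itemize}
\item a representation $y_i$ of $\overline{\Gamma}_i$ on $V_i$, for each
 $i\in\Iirr$;
\item maps $X_i\colon V_0\to V_i$ and $Y_i\colon V_i\to V_0$, for each
 $i\in I^*$;
\item maps $a_k,b_k$ between the spaces $U_0=V_{[i,j]}$ and
 $U_k=V_{[i,j,k]}$, for each $0\le i\le N$ and $1\le j\le m_i$.
\end{itemize}
Here $X_i$ and $a_k$ come from arrows of $\sQ$, and $Y_i$ and $b_k$ from
their reverses. A graded subspace is invariant under such a block matrix
exactly when it is invariant under each block.

At the leg vertices, the equation $\mu(x)=\lambda$ says that the maps
$a_k,b_k$ form a chain for each $[i,j]$. Let $T_{[i,j]}$ be its operator. Put
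$X_0:=1$ and
\begin{equation}\label{defC}
 C_i:=-X_iY_i\quad(i\in I^*),\qquad
 C_0:=\sum_{i\in I^*}Y_iX_i-\sum_{i\in\Ireg}T_{[i,1]}.
\end{equation}
By the definition of $\lambda$, the equation $\mu(x)=\lambda$ at the
remaining vertices reads
\begin{equation}\label{vertex}
 (C_i)_{jj}=T_{[i,j]}+\mu(y_i)_j\qquad(i\in\Iirr,\ 1\le j\le m_i).
\end{equation}

Call $x\in\mu^{-1}(\lambda)$ \emph{admissible} if every $X_i$ is invertible
and every chain is regular. For such $x$, define $\mathbf{A}(x)=(A_i)_i$ by
\[
 A_i:=\begin{cases}
 X_i^{-1}\bigl(F_i(y_i)+C_iz^{-1}\bigr)X_i&(i\in\Iirr),\\
 q_{[i,1]}(z^{-1})I_n+T_{[i,1]}z^{-1}&(i\in\Ireg).
 \end{cases}
\]

\begin{prop}\label{onto}
Up to simultaneous conjugation by $\mathrm{GL}(n,\C)$, the tuples satisfying
\eqref{tuple} are exactly the $\mathbf{A}(x)$ with $x$ admissible.
\end{prop}
\begin{proof}
Let $x$ be admissible. By Lemma \ref{chain}, each $T_{[i,j]}$ is conjugate
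to $R_{[i,j]}$. So replacing every $R_{[i,j]}$ by $T_{[i,j]}$ does not change
$\cO_{B_i}$. Then \eqref{vertex} and Proposition \ref{local}(1) give
$A_i\in\cO_{B_i}$. The residues add up to zero by \eqref{defC}.

Conversely, let $\mathbf{A}$ satisfy \eqref{tuple}. For $i\in\Iirr$ choose
$X_i\in\mathrm{GL}(n,\C)$ with $X_iA_iX_i^{-1}\in\cO^o_{B_i}$. After
conjugating $\mathbf{A}$ we may take $X_0=1$. Proposition \ref{local}(1)
gives $X_iA_iX_i^{-1}=F_i(y_i)+C_iz^{-1}$, where \eqref{vertex} holds with
$T_{[i,j]}:=R_{[i,j]}$. For $i\in\Ireg$ put $T_{[i,1]}:=\Res A_i$, which is
conjugate to $R_{[i,1]}$. Choose regular chains with these operators, and
put $Y_i:=-X_i^{-1}C_i$ for $i\in I^*$. Then \eqref{defC} holds, because the
residues add up to zero. We have built an admissible $x$ with
$\mathbf{A}(x)=\mathbf{A}$.
\end{proof}

\begin{prop}\label{dictionary}
Suppose that $\lambda$ is separating. Up to simultaneous conjugation, the
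solutions of the problem are exactly the $\mathbf{A}(x)$ for which
$x\in\mu^{-1}(\lambda)$ is irreducible and every $X_i$ is invertible.
\end{prop}
\begin{proof}
First, the chains of an irreducible $x\in\mu^{-1}(\lambda)$ are regular.
Indeed, Lemma \ref{chain}(1) provides two subrepresentations. One has
$\Ker\mathbf{a}_k$ at the leg vertices and $0$ elsewhere. It is proper, hence
zero. The other has $\Ima\mathbf{b}_k$ at the leg vertices and $V_v$
elsewhere. It is nonzero, hence equal to $V$. By Proposition \ref{onto}, it
remains to show that an admissible $x$ is irreducible if and only if
$\mathbf{A}(x)$ is.

Suppose that $x$ is irreducible, and let $W_0\subset V_0$ be invariant under
$\mathbf{A}(x)$. For $i\in\Iirr$, the space $W_i:=X_iW_0$ is invariant under
$F_i(y_i)$ and $C_i$. By Proposition \ref{local}(2), it is a
subrepresentation $\bigoplus_jW_{[i,j]}$ of $y_i$. By \eqref{vertex},
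$W_{[i,j]}$ is invariant under $T_{[i,j]}$. For $i\in\Ireg$, the space
$W_{[i,1]}:=W_0$ is invariant under $T_{[i,1]}=\Res A_i$. For $i\in I^*$ we
have $Y_iW_i=(\Res A_i)W_0\subset W_0$. Put
$W_{[i,j,k]}:=\mathbf{b}_kW_{[i,j]}$. By Lemma \ref{chain}(1), these spaces
together form a subrepresentation of $x$. Hence $W_0$ is $0$ or $V_0$.

Suppose that $\mathbf{A}(x)$ is irreducible, and let $W$ be a
subrepresentation of $x$. Put $W_i:=\bigoplus_jW_{[i,j]}$ for $i\in\Iirr$. By
\eqref{trace} and the hypothesis on $\lambda$, the dimension vector of $W$
lies in $\cL$. So the inclusions $X_iW_0\subset W_i$ are equalities. Each
$W_i$ is invariant under $F_i(y_i)$ and $C_i$, and $W_0$ is invariant under
$T_{[i,1]}$ for $i\in\Ireg$. Thus $W_0$ is invariant under $\mathbf{A}(x)$,
and it equals $0$ or $V_0$. In the first case all $W_i$ vanish, and $W=0$
because the $a_k$ are injective. In the second case $W_i=V_i$ for all $i$,
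and $W=V$ because the $b_k$ are surjective.
\end{proof}

\section{Existence of irreducible solutions}
\subsection{Representations of maximal rank}
In this subsection $\sQ$, $\alpha$ and $\lambda$ are again arbitrary. We
need one classical fact.

\begin{lem}[\cite{L,G,CLR}]\label{rankone}
Let $\theta,Y\in\End(V)$ satisfy $\theta Y-Y\theta=u\phi$ with $u\in V$ and
$\phi\in V^*$. Then $\Ker\theta$ or $\Ima\theta$ is invariant under $Y$.
\end{lem}
\begin{proof}
For $w\in\Ker\theta$ we have $\theta Yw=\phi(w)u$. If $\phi$ vanishes on
$\Ker\theta$, then $\Ker\theta$ is invariant. Otherwise $u\in\Ima\theta$, and
$Y\theta=\theta Y-u\phi$ shows that $\Ima\theta$ is invariant.
\end{proof}

Let $S,S'\subset\sQ_0$ be disjoint, and let $D\subset\sQ_1$ consist of
exactly one arrow $v\to v'$ for each $(v,v')\in S\times S'$. Write
$V_S:=\bigoplus_{v\in S}V_v$, and similarly $V_{S'}$. For
$x\in\Rep(\overline{\sQ},\alpha)$ put
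\[
 X(x):=\sum_{\rho\in D}x_\rho\in\Hom(V_S,V_{S'}),\qquad
 Y(x):=\sum_{\rho\in D}x_{\rho^*}\in\Hom(V_{S'},V_S).
\]

\begin{thm}\label{maxrank}
Let $M$ be the set of irreducible representations in $\mu^{-1}(\lambda)$.
The points $x\in M$ at which $X(x)$ is injective or surjective form a dense
open subset of $M$.
\end{thm}
\begin{proof}
We use the classical topology. Openness is clear. For
$\theta\in\mathfrak{g}$ and $\dot x\in\Rep(\overline{\sQ},\alpha)$,
differentiating $\mu$ gives
\begin{equation}\label{dmu}
 \tr\bigl(\theta\,d\mu_x(\dot x)\bigr)=\sum_{\rho\in\sQ_1}
 \tr\bigl([\theta,x_\rho]\dot x_{\rho^*}-[\theta,x_{\rho^*}]\dot x_\rho\bigr).
\end{equation}
So $\theta$ is orthogonal to $\Ima d\mu_x$ for the trace form if and only if
it commutes with all the maps of $x$. For $x\in M$ such a $\theta$ is a
scalar, by Schur's lemma. Hence $\mu$, as a map to the traceless part of
$\mathfrak{g}$, is a submersion at $x$. Therefore $M$ is a complex manifold
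with $T_xM=\Ker d\mu_x$.

Take a nonempty open subset of $M$, and a point $x$ of it at which
$\rank X$ is largest. Then $\rank X$ is constant on $M$ near $x$. Suppose
that $X(x)$ is neither injective nor surjective. Choose nonzero $u\in V_S$
and $\phi\in V_{S'}^*$ with
\[
 X(x)u=0,\qquad \phi X(x)=0,
\]
and extend $\phi$ by zero to $V$.

Let $x(t)$ be a holomorphic curve in $M$ with $x(0)=x$ and velocity $\dot x$.
Since the rank is constant, $u$ extends to a holomorphic vector $u(t)$ with
$X(x(t))u(t)=0$. Differentiating at $t=0$ and applying $\phi$, we get
$\phi X(\dot x)u=0$. So the linear form $\dot x\mapsto\phi X(\dot x)u$
vanishes on $\Ker d\mu_x$, and it factors through $d\mu_x$. That is, there is
$\theta\in\mathfrak{g}$ with
\[
 \tr\bigl(\theta\,d\mu_x(\dot x)\bigr)=-\tr\bigl(u\phi\,X(\dot x)\bigr)
 \qquad\text{for all }\dot x\in\Rep(\overline{\sQ},\alpha).
\]
Compare this with \eqref{dmu}. The right side involves only the
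$\dot x_\rho$ with $\rho\in D$, and $X(\dot x)$ runs over all of
$\Hom(V_S,V_{S'})$. We conclude that $\theta$ commutes with $x_\rho$ for all
$\rho\in\sQ_1$ and with $x_{\rho^*}$ for all $\rho\notin D$, and that
\[
 [\theta,Y(x)]=u\phi\ne0.
\]

In particular $\theta$ is not a scalar. Subtract from $\theta$ one of its
eigenvalues, which changes no commutator. Now $\Ker\theta$ and $\Ima\theta$
are graded, nonzero and proper, and they are invariant under every map that
commutes with $\theta$. By Lemma \ref{rankone}, one of them is also
invariant under $Y(x)$. Being graded, it is invariant under each block
$x_{\rho^*}$, $\rho\in D$, of $Y(x)$. It is therefore a subrepresentation,
which contradicts the irreducibility of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofofmain}
By Lemma \ref{shift} we may assume that $\lambda$ is separating. In a
decomposition of $\alpha$ into positive roots $\beta_l$ with
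$\lambda\cdot\beta_l=0$, every $\beta_l$ then lies in $\cL$ automatically.
So, by Theorem \ref{CB}, conditions (1) and (2) hold if and only if the set
$M$ of irreducible representations in $\mu^{-1}(\lambda)$ is nonempty.

For $i\in I^*$, apply Theorem \ref{maxrank} with $S=\{[0,j]\}_j$ and
$S'=\{[i,j]\}_j$. The matrix $X_i$ is square, so it is invertible on a dense
open subset of $M$. The intersection $M^\circ$ of these finitely many
subsets is dense in $M$. Thus $M\ne\emptyset$ if and only if
$M^\circ\ne\emptyset$. By Proposition \ref{dictionary}, the latter holds if
and only if the problem has a solution.\qed

\medskip
The proof also recovers two statements of \cite{H} on the moduli space
$\mathfrak{M}(\mathbf{B})$ of solutions modulo $\mathrm{GL}(n,\C)$, where
$\mathbf{B}=(B_0,\ldots,B_N)$.

\begin{cor}
The space $\mathfrak{M}(\mathbf{B})$ is nonempty if and only if conditions
(1) and (2) of Theorem \ref{main} hold. In that case it is connected.
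\end{cor}
\begin{proof}
The first assertion restates Theorem \ref{main}. For the second, the
translation in Lemma \ref{shift} lets us assume that $\lambda$ is
separating. The set $M^\circ$ is Zariski open in the irreducible variety
$\mu^{-1}(\lambda)$, so it is connected. By Proposition \ref{dictionary},
$x\mapsto\mathbf{A}(x)$ induces a continuous surjection from $M^\circ$ onto
$\mathfrak{M}(\mathbf{B})$.
\end{proof}

\end{document}
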